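\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{array}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\orto}{\mathrm{O}}
\newcommand{\mchi}{\chi_{\rm m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dens}{dens}
\newcommand{\defi}[1]{\textit{#1}}

\newcommand{\optprob}[1]{{\arraycolsep=0pt%
  \begin{array}{r@{\ }l}
    #1
  \end{array}}}

\title[Exponential decay of the recursive theta number]{An elementary proof
  of exponential decay for the recursive Lovász theta number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{05D10, 33C45, 52C10, 90C22}


\begin{document}

\begin{abstract}
  Castro-Silva, Oliveira, Slot, and Vallentin proved that their recursive
  theta number for simplex-avoiding sets, on the sphere and in Euclidean
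  space, decays exponentially with the dimension.  We derive this theorem
  from a short induction on the three-term recurrence of the ultraspherical
  polynomials.  The proof needs no integral representation of these
  polynomials, no information on their zeros, and no Bessel functions.  It
  gives the base of the exponential in closed form; for equilateral
  triangles the base drops from~$0.95622$ to~$0.9478$.
\end{abstract}

\maketitle


\section{Introduction}

The theta number of Lovász~\cite{Lovasz1979} is a semidefinite programming
bound for the independence number of a finite graph.  Bachoc, Nebe,
Oliveira, and Vallentin~\cite{BachocNOV2009} carried it over to distance
graphs on the sphere, and Oliveira and Vallentin~\cite{OliveiraV2010} gave a
version for Euclidean space.  In both settings it bounds the density of a
measurable set in which a given distance does not occur.

Castro-Silva, Oliveira, Slot, and Vallentin~\cite{CastroSilvaOSV2022} passed
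from pairs of points to regular simplices by means of a recursion, and their
main theorem says that the resulting bound is exponentially small in the
dimension.  We will give a simpler proof of this theorem, with better
constants.


\subsection{Unit sphere}

Let~$\omega$ be the uniform probability measure on the unit
sphere~$S^{n-1} \subseteq \R^n$.  A continuous
function~$f\colon [-1, 1] \to \R$ is of \defi{positive type for~$S^{n-1}$}
if all finite matrices~$\bigl(f(x_i \cdot x_j)\bigr)$
with~$x_i \in S^{n-1}$ are positive semidefinite.  We write
\[
  A_n(f) = \int_{S^{n-1}} \int_{S^{n-1}} f(x \cdot y)\,
  d\omega(y) d\omega(x).
\]

Put~$\vartheta(S^{n-1}, 1, t) = 0$.  For~$n \geq k \geq 2$
and~$t \in (0, 1)$, the recursive theta number~$\vartheta(S^{n-1}, k, t)$ is
the value of
\begin{equation}
  \label{eq:sphere}
  \optprob{\sup&A_n(f)\\
    &f(1) = 1,\\
    &f(t) \leq \vartheta(S^{n-2}, k-1, t/(1+t)),\\
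    &\text{$f$ is continuous and of positive type for~$S^{n-1}$,}}
\end{equation}
where for~$k = 2$ the inequality is required to hold with equality.  It is
an upper bound for~$\alpha(S^{n-1}, k, t)$, the supremum of~$\omega(I)$ over
all measurable sets~$I$ containing no \defi{$(k, t)$-simplex}, that is,
no~$k$ points with pairwise inner products~$t$.


\subsection{Euclidean space}

A continuous function~$f\colon \R^n \to \R$ is of \defi{positive type} if
all finite matrices~$\bigl(f(x_i - x_j)\bigr)$ are positive semidefinite.
Its \defi{mean value}~$M(f)$ is the limit, as~$T \to \infty$, of its average
over~$[-T, T]^n$.  When~$f$ is radial, we also regard it as a function
of~$\|x\|$.

For~$n \geq 2$ and~$2 \leq k \leq n+1$, the number~$\vartheta(\R^n, k)$ is
the value of
\begin{equation}
  \label{eq:space}
  \optprob{\sup&M(f)\\
    &f(0) = 1,\\
    &f(1) \leq \vartheta(S^{n-1}, k-1, 1/2),\\
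    &\text{$f$ is continuous, radial, and of positive type,}}
\end{equation}
again with equality when~$k = 2$.  It is an upper bound
for~$\alpha(\R^n, k)$, the supremum of the upper densities (along the
cubes~$[-T, T]^n$) of measurable sets containing no \defi{unit $k$-simplex},
that is, no~$k$ points at pairwise distance~$1$.


\subsection{Euclidean Ramsey theory}

Let~$\chi(\R^n, k)$ be the least number of colors in a coloring of~$\R^n$
without a monochromatic unit $k$-simplex, and let~$\mchi(\R^n, k)$ be the
same number for measurable colorings.  Frankl and Wilson~\cite{FranklW1981},
for~$k = 2$, and Frankl and Rödl~\cite{FranklR1987}, for all~$k$, showed by
combinatorial means that~$\chi(\R^n, k)$ is exponential in~$n$.
Since~$\mchi(\R^n, k) \geq 1/\vartheta(\R^n, k)$, the decay of the theta
number gives an analytic proof of the measurable version of their results.

To state the theorem, define for~$t \in (0, 1)$
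\[
  a(t) = \frac{1}{2}\biggl(\frac{1}{\sqrt{1-t^2}} - 1\biggr)
  \qquad\text{and}\qquad b(t) = t^{a(t)}.
\]
As~$a(t) > 0$, we have~$b(t) \in (0, 1)$.

\begin{theorem}
  \label{thm:main}
  Fix~$k \geq 2$ and let~$n \to \infty$.
  \begin{itemize}
  \item[(i)] For every~$t \in (0, 1)$ we
    have~$\vartheta(S^{n-1}, k, t) = O(c(k, t)^n)$, where
    \[
      c(k, t) = \max\{\, b(t/(1+it)) : i = 0, \ldots, k-2\,\} < 1.
    \]

  \item[(ii)] We have~$\vartheta(\R^n, k) = O(c(k)^n)$,
    where~$c(2) = b(1/2) < 1$ and~$c(k) = c(k-1, 1/2) < 1$ for~$k \geq 3$.
  \end{itemize}
\end{theorem}

This contains Theorem~1.1 of~\cite{CastroSilvaOSV2022}, which asserts bounds
of the form~$(c + o(1))^n$ with~$c < 1$.  In~\S\ref{sec:explicit} we check
that
\begin{equation}
  \label{eq:constants}
  c(3) < 0.9478\qquad\text{and}\qquad
  c(k) \leq (k-1)^{-1/(4(k-1)^2)} \leq 1 - \frac{1}{7(k-1)^2}
\end{equation}
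for~$k \geq 3$; the bases found in~\cite{CastroSilvaOSV2022} are~$0.95622$
and~$1 - 1/(9(k-1)^2)$.  For the coloring problem itself, larger lower
bounds than~$c(k)^{-n}$ are now known by other methods: see Kupavskii,
Sagdeev, and Zakharov~\cite{KupavskiiSZ2022}, Davies~\cite{Davies2026}, and
the account in~\cite[\S5.7]{AkhiiarovKKR2026}.  Our subject is the theta
number and the proof of its decay.

As in~\cite{CastroSilvaOSV2022}, everything comes down to showing that the
negative values of the ultraspherical polynomials at~$t$ are exponentially
small, uniformly in the degree.  The proof given there, the only earlier one
we know, splits Gegenbauer's integral into three ranges, estimates a ratio
of gamma functions, and excludes small degrees by the bound of Elbert and
Laforgia~\cite{ElbertL1990} for the largest zero.  For Euclidean space it
also needs the asymptotics of the minimum of a Bessel function.  Guruswami
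and Li~\cite{GuruswamiL2025} use the same integral to get a two-sided
estimate, but with an error of order~$1/n$.

Here one observation replaces these ingredients.  Each step of the
three-term recurrence rotates a vector in the plane and then shrinks its
second coordinate.  For about~$a(t)n$ steps the shrinking keeps the vector
in a cone, inside which its first coordinate is multiplied by at most~$t$
per step.  After that, its length cannot grow.  The Euclidean case follows
by restricting a feasible function to the unit sphere.

Parts of this argument have predecessors.  Sums of squares that are monotone
in the degree go back at least to the work of Szegő~\cite{Szego1950} and
Szász~\cite{Szasz1950} on relative extrema.  The form ``rotation times
diagonal contraction'' is used by Castillo and
Sadigova~\cite[\S3]{CastilloS2026}, for a shifted Legendre recurrence, in
their determination of the degree at which the minimum over all degrees is
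attained.  The cone condition is akin to the chain-sequence method for
bounding zeros (see Ismail and Li~\cite{IsmailL1992}), and bounds for~$\R^n$
were already drawn from spheres in~\cite{BachocNOV2009}.  What we add is
that a single cone gives both the sign and the exponential decay, so that no
analytic estimate is left to make.


\subsection{Notation and preliminaries}

For~$n \geq 2$, let~$P_j^n$ be the ultraspherical polynomial of degree~$j$
for~$S^{n-1}$, normalized by~$P_j^n(1) = 1$.  Thus~$P_0^n(t) = 1$,
$P_1^n(t) = t$, and for~$j \geq 1$ (see~\cite[(4.7.17)]{Szego1975})
\begin{equation}
  \label{eq:recurrence}
  (j+n-2) P_{j+1}^n(t) = (2j+n-2)\, t P_j^n(t) - j P_{j-1}^n(t).
\end{equation}
Orthogonality gives~$A_n(P_j^n) = 0$ for~$j \geq 1$.  We denote
by~$\eps_n(t)$ the least~$\eps \geq 0$ such that~$P_j^n(t) \geq -\eps$ for
all~$j \geq 0$.

Besides these facts, the proof of Theorem~\ref{thm:main} uses only the two
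classical descriptions of functions of positive type.  By Schoenberg's
theorem~\cite{Schoenberg1942}, a continuous function of positive type
for~$S^{n-1}$ is a uniformly convergent series~$\sum_{j \geq 0} f_j P_j^n$
with all~$f_j \geq 0$.  By Bochner's
theorem~\cite[Theorem~IX.9]{ReedS1975}, a continuous function of positive
type on~$\R^n$ has the form~$f(x) = \int e^{i x \cdot \xi}\, d\nu(\xi)$ for
a finite nonnegative Borel measure~$\nu$.


\section{The theta number of the sphere}
\label{sec:sphere}

Each level of the recursion adds at most one term~$\eps_n(t)$ to the bound.

\begin{theorem}
  \label{thm:sphere}
  If~$n \geq k \geq 2$ and~$t \in (0, 1)$, then
  \[
    \vartheta(S^{n-1}, k, t) \leq \sum_{i=0}^{k-2} \eps_{n-i}(t/(1+it)).
  \]
\end{theorem}

This is the easy half of the exact formula
in~\cite[Theorem~2.2]{CastroSilvaOSV2022}.  We isolate the inequality behind
it, which will serve for Euclidean space as well.

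\begin{lemma}
  \label{lem:one-step}
  If~$f$ is continuous and of positive type for~$S^{n-1}$ and~$f(1) = 1$,
  then~$A_n(f) \leq f(t) + \eps_n(t)$ for all~$t \in (0, 1)$.
\end{lemma}

\begin{proof}
In the expansion~$f = \sum_j f_j P_j^n$ the coefficients are nonnegative,
their sum is~$1$, and~$f_0 = A_n(f)$.
Hence~$f(t) \geq f_0 - (1 - f_0)\eps_n(t) \geq A_n(f) - \eps_n(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The lemma, applied to the feasible solutions of~\eqref{eq:sphere}, gives
\[
  \vartheta(S^{n-1}, k, t) \leq \eps_n(t) +
  \vartheta(S^{n-2}, k-1, t/(1+t)).
\]
Now iterate, noting that~$u \mapsto u/(1+u)$ sends~$t/(1+it)$
to~$t/(1+(i+1)t)$.
\end{proof}


\section{The theta number of Euclidean space}
\label{sec:space}

Two unit vectors are at distance~$1$ exactly when their inner product
is~$1/2$, so we can reuse Lemma~\ref{lem:one-step}.

\begin{theorem}
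  \label{thm:space}
  If~$n \geq 2$ and~$2 \leq k \leq n+1$, then
  \[
    \vartheta(\R^n, k) \leq \eps_n(1/2) + \vartheta(S^{n-1}, k-1, 1/2).
  \]
\end{theorem}

\begin{proof}
Let~$f$ be feasible for~\eqref{eq:space} and let~$\nu$ be its Bochner
measure.  The average of~$e^{i x \cdot \xi}$ over~$x \in [-T, T]^n$ tends
to~$0$ unless~$\xi = 0$, so~$M(f) = \nu(\{0\})$ by dominated convergence.

Put~$g(u) = f(\sqrt{2-2u})$.  Then~$g(x \cdot y) = f(x-y)$ for~$x$,
$y \in S^{n-1}$, so~$g$ is of positive type for~$S^{n-1}$ and
\[
  A_n(g) = \int_{\R^n} \biggl|\int_{S^{n-1}} e^{i x \cdot \xi}\,
  d\omega(x)\biggr|^2 d\nu(\xi) \geq \nu(\{0\}) = M(f).
\]
Since~$g(1) = 1$ and~$g(1/2) = f(1)$, Lemma~\ref{lem:one-step}
gives~$M(f) \leq f(1) + \eps_n(1/2)$, and the theorem follows.
\end{proof}


\section{Exponential decay}
\label{sec:decay}

It remains to estimate~$\eps_n(t)$.

\begin{theorem}
  \label{thm:eps}
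  If~$n \geq 2$, $t \in (0, 1)$, and~$m = \lfloor a(t)(n-2) \rfloor$,
  then~$\eps_n(t) \leq \sqrt{2}\, t^m$.
\end{theorem}

\begin{proof}
Write~$s = \sqrt{1-t^2}$ and
\[
  p_j = P_j^n(t),\qquad q_j = (t p_j - p_{j+1})/s,
\]
so that~$(p_0, q_0) = (1, 0)$.  For~$j \geq 1$,
recurrence~\eqref{eq:recurrence} says
that~$s q_j = \rho_j (p_{j-1} - t p_j)$, where~$\rho_j = j/(j+n-2)$.
Together with the definition of~$q_{j-1}$, this gives
\begin{equation}
  \label{eq:rotation}
  p_j = t p_{j-1} - s q_{j-1},\qquad
  q_j = \rho_j (s p_{j-1} + t q_{j-1}).
\end{equation}
This is a rotation followed by multiplication of the second coordinate
by~$\rho_j \in (0, 1]$.  Hence~$p_j^2 + q_j^2$ is nonincreasing in~$j$.

Let~$r = t/(1+s) \in (0, 1)$.  From~$s^2 + t^2 = 1$ we get
\[
  t - sr = r,\qquad s + tr = 1,\qquad r^2 = (1-s)/(1+s).
\]
The inequality~$\rho_j \leq r^2$ is equivalent to~$2sj \leq (1-s)(n-2)$, so
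it holds for~$1 \leq j \leq m$.  We claim that
\begin{equation}
  \label{eq:cone}
  0 \leq q_j \leq r p_j\quad\text{and}\quad p_j \leq t^j
  \qquad\text{for~$j = 0$, \dots,~$m$.}
\end{equation}
This is true for~$j = 0$.  If~$1 \leq j \leq m$ and it is true for~$j-1$,
then~\eqref{eq:rotation} yields
\[
  r p_{j-1} \leq p_j \leq t p_{j-1}\qquad\text{and}\qquad
  0 \leq q_j \leq \rho_j p_{j-1} \leq r^2 p_{j-1} \leq r p_j,
\]
which proves the claim.

By~\eqref{eq:cone} we have~$p_j \geq 0$ for~$j \leq m$, while for~$j > m$ we
have~$p_j^2 \leq p_m^2 + q_m^2 \leq 2t^{2m}$.
So~$p_j \geq -\sqrt{2}\, t^m$ for every~$j$.
\end{proof}

The choice of~$r$ has a simple meaning: the rotation takes the edge~$(1, r)$
of the cone to~$(r, 1)$, and shrinking the second coordinate by~$r^2$
returns it to the same edge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed~$i \geq 0$ and~$u \in (0, 1)$, Theorem~\ref{thm:eps} gives
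\[
  \eps_{n-i}(u) \leq \sqrt{2}\, u^{a(u)(n-i-2) - 1} = O(b(u)^n).
\]
Part~(i) now follows from Theorem~\ref{thm:sphere}, and part~(ii) from
Theorem~\ref{thm:space} and part~(i).
\end{proof}


\subsection{Explicit constants}
\label{sec:explicit}

We have~$c(3) = b(1/2) = 2^{1/2 - 1/\sqrt{3}} = 0.94779\ldots$.  For
general~$k \geq 3$, the constant~$c(k)$ is the largest of the
numbers~$b(1/\ell)$ with~$2 \leq \ell \leq k-1$.  Since~$a(t) \geq t^2/4$,
\[
  b(1/\ell) \leq \exp\biggl(-\frac{\ln \ell}{4\ell^2}\biggr),
\]
and the right-hand side increases with~$\ell$ for~$\ell \geq 2$.
Because~$(\ln 2)/4 > 1/6$ and~$e^{-x} \leq 1/(1+x)$ for~$x \geq 0$, it is at
most~$1 - 1/(6\ell^2 + 1) \leq 1 - 1/(7\ell^2)$.  Taking~$\ell = k-1$
proves~\eqref{eq:constants}.

On the sphere the base improves for every~$t$.  Indeed, the base obtained
for~$\eps_n(t)$ in~\cite[\S4]{CastroSilvaOSV2022}
is~$\max\{\cos\delta, C^{a(t)}\}$, where~$\delta \in (0, \pi/2)$ is a
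parameter and~$C = (t^2 + (1-t^2)\sin^2\delta)^{1/2}$; as~$C > t$, this
exceeds~$b(t)$.  Only for the graph case~$\vartheta(\R^n, 2)$ is the earlier
base, namely the value~$(2/e)^{1/2}$ from~\cite{BachocNOV2009}, smaller than
ours.


\subsection{Densities and colorings}

Theorem~\ref{thm:main} is applied through the
inequalities~$\alpha \leq \vartheta$, which played no role in its proof.  For
completeness we recall the averaging argument for them
from~\cite[\S\S2--3]{CastroSilvaOSV2022}.  After removing a null set, we may
assume that all sets are Borel.  Let~$\mu$ be the Haar probability measure on
the orthogonal group~$\orto(n)$.

If~$I \subseteq S^{n-1}$ has positive measure and contains no
$(k, t)$-simplex, put
\[
  f(x \cdot y) = \omega(I)^{-1} \mu(\{\, T \in \orto(n) : Tx, Ty \in I\,\}).
\]
This is a Gram kernel in~$L^2(\orto(n))$, and it is continuous because
translation is continuous in~$L^2$.  So~$f$ is of positive type,
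with~$f(1) = 1$ and~$A_n(f) = \omega(I)$.  The value~$f(t)$ is the average,
over~$x \in I$, of the proportion
of~$\{\, y \in S^{n-1} : x \cdot y = t\,\}$ that lies in~$I$.  When this
sphere is rescaled to~$S^{n-2}$, the inner product~$t$ becomes~$t/(1+t)$.
The part lying in~$I$ is therefore empty if~$k = 2$ and has no
$(k-1, t/(1+t))$-simplex otherwise.  By induction on~$k$, the function~$f$ is
feasible for~\eqref{eq:sphere},
whence~$\omega(I) \leq \vartheta(S^{n-1}, k, t)$.

If~$I \subseteq \R^n$ contains no unit $k$-simplex, then neither does the
periodic set~$J = (I \cap [-R, R]^n) + (2R+2)\Z^n$, whose
density~$d = \dens J$ has the upper density of~$I$ as its limit superior
when~$R \to \infty$.  If~$d > 0$, put
\[
  f(x) = d^{-1} \int_{\orto(n)} \dens(J \cap (J - Tx))\, d\mu(T).
\]
This function is radial and, as before, continuous and of positive type.
The integrand is periodic in~$x$ with mean~$d^2$, so~$M(f) = d$;
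also~$f(0) = 1$.  Finally,~$f(1)$ is the average, over the
points~$y \in J$ in one period, of the measure
of~$\{\, u \in S^{n-1} : y + u \in J\,\}$.  This set is empty if~$k = 2$ and
has no $(k-1, 1/2)$-simplex otherwise.  So~$f$ is feasible
for~\eqref{eq:space}, and~$d \leq \vartheta(\R^n, k)$.

Thus~$\alpha(S^{n-1}, k, t) = O(c(k, t)^n)$
and~$\alpha(\R^n, k) = O(c(k)^n)$.  A measurable coloring with~$N$ colors has
a class of upper density at least~$1/N$, so~\eqref{eq:constants} gives,
for~$k \geq 3$,
\[
  \mchi(\R^n, 3) \geq (1.055 + o(1))^n\qquad\text{and}\qquad
  \mchi(\R^n, k) \geq \biggl(1 + \frac{1}{7(k-1)^2} + o(1)\biggr)^n.
\]


\end{document}
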